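\documentclass[conference]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eop}{\hfill$\blacksquare$}
\allowdisplaybreaks

\begin{document}

\title{Interference, Cooperation and Cluster Size -- Nearly Full Degrees of Freedom from Sublinear Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how large the cooperation clusters of a fully connected $K$-user
interference network must be before interference stops costing degrees of
freedom (DoF). With clusters of consecutive antennas, it is known that
clusters of size $o(K)$ leave the DoF per user at $\frac12$. We show that
this is a consequence of the cluster geometry. If each message is known to
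$K^{o(1)}$ suitably chosen transmitters and is decoded from $K^{1/2+o(1)}$
suitably chosen receivers, then every user achieves $1-o(1)$ DoF for almost
every constant channel. The two sizes can be exchanged. If each decoder has
a feedback link of vanishing DoF to its own transmitter, clustered decoding
alone suffices, with clusters of size $K^{o(1)}$. For locally connected
networks, the first result holds with the interference range in place of
$K$. The schemes combine interference alignment with a polynomial
approximation technique from the theory of matrix rigidity.
\end{abstract}

\section{Introduction}

What cooperation can do for a wireless network depends on three things.
\begin{enumerate}
\item {\it Interference --} without cooperation, it costs every user of a
generic network half of the degrees of freedom (DoF).
\item {\it Cluster Size --} joint processing of all antennas removes this
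cost, but a message can be shared with, or decoded from, only a limited
number of them.
\item {\it Cluster Geometry --} clusters of a given size can overlap in many
ways, and the designer is free to choose among them.
\end{enumerate}
The third item has received the least attention. We show that in a large
network it can make the difference between no gain from cooperation and
essentially all of it.

\subsection{The Problem}

There are $K$ transmit antennas, $K$ receive antennas and $K$ independent
messages. Each message is known to at most $M_t$ transmit antennas and is
decoded from at most $M_r$ receive antennas. Clustered decoding is the case
$M_t=1$. We consider two kinds of connectivity.
\begin{enumerate}
\item {\bf Fully Connected:} every receiver hears every transmitter.
\item {\bf Locally Connected:} the users lie on a ring, and each receiver
hears the transmitters within distance $r$.
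\end{enumerate}

{\it Problem Statement:} Can clusters much smaller than the number of
interferers raise the DoF per user above $\frac12$ in a large network with
generic channels? Can they raise it to $1$?

\subsection{Prior Work}

Without cooperation the fully connected network has $K/2$ DoF
\cite{CJ,Motahari}. Wang, Jafar, Shamai and Wigger \cite{WJSW} studied how
clustered decoding interacts with connectivity. They observed that decoding
from $M$ consecutive receivers gives at most $\frac12+\frac{M-1}{K}$ DoF per
user in the generic fully connected network, so that its benefit disappears
as $K$ grows.

Annapureddy, El Gamal and Veeravalli \cite{AEV} allowed consecutive clusters
on both sides. They proved that the DoF are at most
$\lceil (K+M_t+M_r-2)/2\rceil$, and equal $K$ if and only if
$M_t+M_r\ge K+1$. With such clusters, $1-\epsilon$ DoF per user therefore
require $M_t+M_r\geq(1-2\epsilon)K$. Disjoint clusters of size $M$ on both
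sides form an X network, which has at most $K^2/(2K-M)$ DoF \cite{CJX}.

El Gamal, Annapureddy and Veeravalli \cite{EAV} considered arbitrary
transmit clusters with $M_r=1$. They showed that the DoF per user tend to
$\frac12$ for $M_t=2$, and for every $M_t$ under a local cooperation
constraint. They conjectured the same limit for every fixed $M_t$. For
locally connected networks with $\Delta$ interferers per receiver they
achieved $\max\{\frac12,\frac{2M_t}{2M_t+\Delta}\}$ DoF per user. Feedback
without clustering also leaves the fully connected network at $K/2$ DoF
\cite{CJF}. We know of no earlier scheme in which clusters of size $o(K)$
keep the DoF per user of the fully connected network bounded away from
$\frac12$ from above.

\subsection{Contribution}

Our main result (Theorem~\ref{thm:main}) is that, for almost every fully
connected channel, {\it every user can achieve $1-o(1)$ DoF} with
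\[
M_t=K^{o(1)},\qquad M_r=K^{1/2+o(1)},
\]
and also with these two sizes exchanged.

We prove three further statements. With feedback of vanishing DoF, $M_t=1$
and $M_r=K^{o(1)}$ suffice (Theorem~\ref{thm:fb}). The loss cannot be exactly
zero with clusters this small (Theorem~\ref{thm:outer}). On a locally
connected ring of any length, the main result holds with $r$ in place of $K$
(Corollary~\ref{cor:ring}).

\subsection{Significance}

The first point of interest is the conclusion. The results above suggest
that a fully connected network gains from cooperation only when a constant
fraction of it cooperates on each message. In fact a polynomially small
fraction is enough, and it doubles the DoF. Overlap between clusters is
essential, since disjoint clusters of size $o(K)$ give $\frac12$ per user.
The sharing of antennas among decoders, which costs DoF in the example of
\cite{WJSW}, is here the source of the gain.

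The second point is the method. Suppose that message $p$ had time slot $p$ to
itself, with all $K$ antennas on both sides. There would be no interference.
To arrange this, each side would have to transpose a $K\times K$ array, which
appears to need full cooperation. We show that transposition is a local
operation on the Hamming cube, up to an error of small rank. The errors are
then repaired in a vanishing fraction of the time. Interference alignment is
used for this repair, where its factor of two no longer matters.

Several ingredients are borrowed. Interpolating a symmetric function on the
window where the binomial distribution concentrates is the idea with which
Alman and Williams \cite{AW} showed that Hadamard matrices are not rigid.
Pudl\'ak, R\"odl and Sgall \cite{PRS} showed earlier that shifts can be
computed with unexpectedly little common information. Our reduction to a
finite field uses the monomial signaling of \cite{Motahari,MA}, with
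receivers that decode equations as in \cite{NW}. Pairing two channel matrices
so that only their difference remains is ergodic alignment \cite{NGJV}.

\section{System model}

Let $\mathcal E\subseteq\{1,\ldots,K\}^2$ be the set of links. It contains
all direct links $(k,k)$. In each channel use, Receiver $k$ observes
\begin{equation}
Y_k=\sum_{j:(k,j)\in\mathcal E}H_{kj}X_j+Z_k .
\end{equation}
The noises $Z_k$ are i.i.d.\ $\mathcal{CN}(0,1)$, and each input has average
power at most $\rho$. The complex coefficients $H_{kj}$ are constant and known
everywhere. ``Almost every'' refers to Lebesgue measure on
$\mathbb C^{\mathcal E}$.

Message $W_k$ has a transmit cluster $\mathcal T_k$ and a receive cluster
$\mathcal R_k$, with $|\mathcal T_k|\le M_t$ and $|\mathcal R_k|\le M_r$.
The codeword of Transmitter $j$ is a function of
$\{W_k:j\in\mathcal T_k\}$. Decoder $k$ observes only the outputs of the
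receivers in $\mathcal R_k$. Our clusters depend on $\mathcal E$ but not on
the coefficients. Requiring both clusters of message $k$ to contain $k$ would
add at most one to their sizes.

A tuple $(d_1,\ldots,d_K)$ is achievable if there are achievable rates with
$\liminf_{\rho\to\infty}R_k(\rho)/\log\rho\ge d_k$ for all $k$. The DoF of the
network is the supremum of $\sum_kd_k$, and is at most $K$.

Notation: $\G=\{0,1\}^m$ with addition modulo $2$, and $N=2^m$. Elements of
$\G$ are called {\it nodes}. The Hamming weight of $t$ is $|t|$, and the
distance between $p$ and $t$ is $|p+t|$. The shift $\tau_z$ acts on functions
on $\G$ by $(\tau_zu)(p)=u(p+z)$. For $K\ge4$ and $0<\epsilon\le\frac12$, put
\begin{equation}\label{eq:F}
F(K,\epsilon)=\exp\Big(c\sqrt{\ln K\,\ln(1/\epsilon)}\;\ln\ln K\Big),
\end{equation}
where $c$ is a sufficiently large absolute constant. Note that
$F(K,1/\log_2 K)=K^{o(1)}$.

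\section{DoF Inner Bound}\label{sec:inner}

\begin{theorem}\label{thm:main}
Let $K\geq 4$ and $0<\epsilon\le\frac12$. There are clusters with
\[
M_t\le F(K,\epsilon),\qquad M_r\le F(K,\epsilon)\sqrt K
\]
such that, for almost every fully connected channel, all users simultaneously
achieve $1-\epsilon$ DoF. The same holds with the bounds on $M_t$ and $M_r$
exchanged.
\end{theorem}

We prove a more general statement, which is needed in
Section~\ref{sec:conn}.

\begin{proposition}\label{prop}
Let $K\geq2$, and suppose that some $K_0\geq1$ users are fully connected
among themselves. For an integer $B\ge1$, put
\begin{align*}
m&=\lceil\log_2K\rceil, & J&=\lceil N/K_0\rceil,\\
D&=\big\lceil\sqrt{2m\ln(2B)}\,\big\rceil, & V&=(m+1)^D .
\end{align*}
There are clusters with $M_t\le6V$ and $M_r\le12V\sqrt K$ such that, for
almost every channel, all users simultaneously achieve any
\begin{equation}\label{eq:rate}
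d<\frac{1}{1+8J^2/B}.
\end{equation}
The same holds with the bounds on $M_t$ and $M_r$ exchanged.
\end{proposition}

Theorem~\ref{thm:main} is the case $K_0=K$, $B=\lceil32/\epsilon\rceil$.
Indeed, then $J\le2$, the right side of (\ref{eq:rate}) exceeds $1-\epsilon$,
and $12V\le F(K,\epsilon)$.

{\it Proof of Proposition~\ref{prop}}: A ball of radius $D$ in $\G$ has at
most $V$ nodes. Fix a large prime $q>\max(m,2)$.

{\it 1) Main slots and side slots.}
Let $\mathcal M$ be the set of all $K\times K$ matrices over $\F_q$ that
vanish outside $\mathcal E$. A {\it round} consists of one use of the
noiseless channel $y=Ax$ for each $A\in\mathcal M$. By Lemma~\ref{lem:ff} in
the Appendix, a channel use emulates many rounds in parallel, at a loss of
DoF that vanishes as $q\to\infty$. So we describe a scheme made of rounds.

We run one independent {\it instance} of the scheme for each invertible
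$A\in\mathcal M$. The determinant is a nonzero polynomial of degree $K$ on
$\mathcal M$, so these matrices form a fraction at least $1-K/q$ of
$\mathcal M$. One round gives instance $A$ a slot with matrix $A$. We call it
a {\it main slot}.

Next, let $G$ be any fixed matrix supported on the $K_0$ fully connected
users. Take two rounds. Send the input $u$ of instance $A$ through the matrix
$A$ in the first round, and through $A+G$ in the second. The map
$A\mapsto A+G$ permutes $\mathcal M$, so the instances do not collide. Each
receiver subtracts its two outputs and obtains its entry of $Gu$.

Split $\G$ into $J$ groups of at most $K_0$ nodes. Let $\varphi$ map $\G$ to
the $K_0$ users, injectively on each group. Any matrix
$G\in\F_q^{\G\times\G}$ splits into $J^2$ blocks, which we apply one after
another as above. Thus $2J^2$ rounds give every instance one use of $G$, with
the input and output of node $t$ located at Transmitter $\varphi(t)$ and
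Receiver $\varphi(t)$. We call this a {\it side slot}. The matrices $G$ that
we use will not depend on $A$.

{\it 2) Messages.}
Identify the $K$ users with a subset $\mathcal K\subseteq\G$. Extend $A$, and
all vectors indexed by $\mathcal K$, by zeros to $\G$. We use $N$ main slots
and $N$ {\it virtual messages}, both indexed by $p\in\G$. Virtual message $p$
is a vector $x(\cdot,p)\in\F_q^{\mathcal K}$.

For an array $a(i,p)$, indexed by antenna $i$ and slot $p$, define its
diagonals
\begin{equation}
a_z(p)=a(p+z,p),\qquad z\in\G .
\end{equation}
We write $Aa$ for the array whose column $p$ is $A\,a(\cdot,p)$. Let $S_z$ be
the operators of Lemma~\ref{lem:shift} in the Appendix, and put
\begin{equation}
L_z=I-\tau_zS_z .
\end{equation}

{\it 3) Transmission in the main slots.}
In main slot $p$, Transmitter $i\in\mathcal K$ sends $(S_zx_z)(i)$, where
$z=i+p$. This symbol depends only on the virtual messages within distance $D$
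of $i$. Since $i=p+z$, it equals
\[
(\tau_zS_zx_z)(p)=x_z(p)-(L_zx_z)(p).
\]
Define the array $e$ by $e_z=L_zx_z$. The transmitted array is the
restriction of $x-e$ to the antennas in $\mathcal K$. The received array is
therefore
\begin{equation}\label{eq:y}
y=v-w,\qquad v=Ax,\quad w=Ae .
\end{equation}
Its rows outside $\mathcal K$ are zero. The column $v(\cdot,p)$ is a function
of virtual message $p$ alone.

{\it 4) Transmission in the side slots.}
Write each $t\in\G$ as $t=t'+t''$, where $t'$ is supported on the first
$\lceil m/2\rceil$ coordinates and $t''$ on the others. Apply
Lemma~\ref{lem:shift} twice, to compute the two families
\begin{equation}\label{eq:families}
\{L_zx_z\}_{z\in\G}\qquad\text{and}\qquad\{L_{z''}v_z\}_{z\in\G}.
\end{equation}
This takes at most $4N/B$ side slots. Both $x_z(p)$ and $v_z(p)$ are
functions of virtual message $p$. So the side inputs of node $t$ depend only
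on the virtual messages within distance $D$ of $t$. The value at $p$ of any
vector in (\ref{eq:families}) can be computed from the side outputs of the
nodes within distance $D$ of $p$.

{\it 5) Decoding.}
The decoder of virtual message $p$ observes
\begin{itemize}
\item the main outputs of the receivers $i\in\mathcal K$ with
$|i''+p''|\le D$, and
\item the side outputs of the nodes $t$ with $|t'+p'|\le D$.
\end{itemize}
Let $\ell(p)=\{t:t'=p'\}$. The second set contains the ball of radius $D$
around every node of $\ell(p)$. Hence the decoder knows $(L_{z''}v_z)(p)$ for
all $z$, and it knows $e_z(t)$ for all $z$ and all $t\in\ell(p)$. The latter
values are the complete columns $e(\cdot,t)$. Multiplying them by $A$, the
decoder obtains $w(\cdot,t)$ for all $t\in\ell(p)$.

Fix $z$ and write $S_{z''}=\sum_t\sigma_t\tau_t$. Only nodes $t$ with $t'=0$
and $|t|\le D$ occur in this sum. We have
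\begin{equation}\label{eq:local}
(\tau_{z''}S_{z''}y_z)(p)=\sum_t\sigma_t\,y(p+z'+t,\;p+z''+t).
\end{equation}
The antenna $i=p+z'+t$ satisfies $i''+p''=t$. So the decoder can evaluate
(\ref{eq:local}) from its main outputs. By (\ref{eq:y}), the same quantity
equals
\begin{equation}\label{eq:decode}
v_z(p)-(L_{z''}v_z)(p)-\big((I-L_{z''})w_z\big)(p).
\end{equation}
The second term is known. The operator $I-L_{z''}=\tau_{z''}S_{z''}$ is a
combination of shifts $\tau_t$ with $t'=0$. Hence the third term involves
only values $w_z(t)$ with $t\in\ell(p)$, and it is known as well.

The decoder thus obtains $v_z(p)$ for every $z$. These values form the column
$v(\cdot,p)=A\,x(\cdot,p)$, and inverting $A$ gives the virtual message.

{\it 6) Cluster sizes and rates.}
A virtual message is needed by at most $V$ transmitters in the main slots and
at most $V$ in the side slots. Each of the two sets in Step 5 has at most
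$2^{\lceil m/2\rceil}V\le2V\sqrt K$ elements, because $N<2K$. So a virtual
message has clusters of sizes at most $2V$ and $4V\sqrt K$.

Run the scheme $K$ times. List the $NK$ pairs (virtual message, run) in
lexicographic order, and give each user $N$ consecutive pairs. Since $N<2K$,
a user is involved in at most three virtual messages. Taking the unions of
their clusters gives $M_t\le6V$ and $M_r\le12V\sqrt K$.

On average over the runs, each user receives $N$ symbols per instance and
run. A run takes at most
\[
N+2J^2\cdot\frac{4N}{B}=N\Big(1+\frac{8J^2}{B}\Big)
\]
rounds. The whole scheme thus has a fixed number of rounds, and by
Lemma~\ref{lem:ff} its error probability $P_e$ tends to zero as
$\rho\to\infty$.

With independent uniform data for all users, repeated use of the scheme
creates a memoryless channel from the data of each user to its estimate. By
Fano's inequality, the mutual information of this channel is at least
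$1-P_e$ times the entropy of the data, less one bit. An outer code achieves
this rate. Each user therefore achieves
\[
\frac{\eta_q\,(1-K/q)}{1+8J^2/B}
\]
DoF, where $\eta_q\to1$ is the constant of Lemma~\ref{lem:ff}. Choosing $q$
large proves (\ref{eq:rate}).

{\it 7) Exchanging the two sides.}
Steps 2--5 are linear and work for every invertible $K\times K$ matrix. Apply
them to $A^T$. They give an identity
\[
{\bf U}\;{\rm diag}(A^T,\ldots,A^T,G_1,\ldots,G_s)\;{\bf V}=I ,
\]
where $G_1,\ldots,G_s$ are the blocks used in the side slots. The columns of
$\bf V$ that belong to a virtual message are supported on its transmit
cluster. The corresponding rows of $\bf U$ are supported on its receive
cluster. The transposed identity is a scheme for $A$ with precoder
${\bf U}^T$, decoder ${\bf V}^T$ and side blocks $G_1^T,\ldots,G_s^T$. It has
the same rate, and its two clusters are exchanged. \eop

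\section{Clustered Decoding with Little Feedback}

We now let the transmitters work separately, so that $\mathcal T_k=\{k\}$ as
in \cite{WJSW}. In return, Decoder $k$ has a noiseless link to Transmitter
$k$, over which it may send any function of its past observations. The link
has $\epsilon$ DoF if its average rate is at most $\epsilon\log\rho$.

\begin{theorem}\label{thm:fb}
Let $K\ge4$ and $0<\epsilon\le\frac12$. With $M_t=1$ and feedback links of
$\epsilon$ DoF, there are receive clusters with $M_r\le F(K,\epsilon)$ such
that, for almost every fully connected channel, all users simultaneously
achieve $1-\epsilon$ DoF.
\end{theorem}

{\it Proof}: Use the instances, main slots and side slots of
Section~\ref{sec:inner}, with $K_0=K$ and $B=\lceil32/\epsilon\rceil$. Choose
$\varphi$ to be the identity on $\mathcal K$ and injective on
$\G\setminus\mathcal K$. Give Decoder $k$ the receivers $\varphi(t)$ for all
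$t$ within distance $2D$ of $\varphi^{-1}(k)$. There are at most
$2V^2\le F(K,\epsilon)$ of them.

Say that a quantity is {\it $\delta$-available at $p$} if it is a function of
the outputs of the receivers $\varphi(t)$ with $|t+p|\le\delta$. Let
$\delta\in\{0,D\}$, and suppose that $u_z(p)$ is $\delta$-available at $p$
for all $z,p\in\G$. We claim that at most $2N/B$ side slots make
$(\tau_zu_z)(p)$ $(\delta+D)$-available at $p$, for all $z$ and $p$.

To see this, apply Lemma~\ref{lem:shift} to the vectors $(\tau_z-S_z)u_z$.
The side inputs of node $t$ are $(\delta+D)$-available at $t$. So Decoder
$\varphi(t)$ can compute them and feed them back to Transmitter $\varphi(t)$.
After the side slots, both terms of
\[
(\tau_zu_z)(p)=(S_zu_z)(p)+\big((\tau_z-S_z)u_z\big)(p)
\]
are $(\delta+D)$-available at $p$. This proves the claim.

The scheme is as follows. In the $N$ main slots, Transmitter $i$ sends its
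own $N$ data symbols $x(i,p)$, $p\in\G$, and the received array is $y=Ax$.
First apply the claim with $\delta=0$ and $u_z(i)=y(i,i+z)$. Since
$(\tau_zu_z)(p)=y(p+z,p)$, the column $y(\cdot,p)$ becomes $D$-available at
$p$. Because $A$ is invertible, so does $x(\cdot,p)$.

Then apply the claim with $\delta=D$ and $u_z(p)=x(p+z,p)$. Since
$(\tau_zu_z)(i)=x(i,i+z)$, the row $x(i,\cdot)$ becomes $2D$-available at $i$.
Decoder $i$ therefore recovers its data.

Each user receives $N$ symbols per instance, using at most $4N/B$ side slots.
The rate is computed as in Step 6. Each decoder serves at most two nodes, so
it feeds back at most $8N/B$ symbols per instance, over at least $N$ rounds.
Its link needs at most $8/B\le\epsilon$ DoF. \eop

\section{DoF Outer Bound}

We return to the model without feedback. The following bound applies the
multiple-access argument of \cite{AEV} to arbitrary clusters.

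\begin{theorem}\label{thm:outer}
For any clusters and almost every fully connected channel,
\[
{\rm DoF}\le K-\Big\lfloor\frac{K}{M_tM_r+1}\Big\rfloor .
\]
\end{theorem}

{\it Proof}: Let $s=\lfloor K/(M_tM_r+1)\rfloor$. Let $\mathcal I$ consist of
the $s$ transmitters that know the fewest messages. Together they know a set
$\mathcal A$ of at most $sM_t$ messages. The receive clusters of these
messages cover at most $sM_tM_r\le K-s$ receivers. Choose a set $\mathcal J$
of $s$ receivers outside all of them.

Write $W$ for the tuple of all messages, and let $n$ be the block length.
Fano's inequality gives $H(W_{\mathcal A}|Y^n_{\mathcal J^c})=o(n)$ and
$H(W|Y^n)=o(n)$. Hence
\begin{align}
n\sum_kR_k\le{}& I(W;Y^n_{\mathcal J^c})\notag\\
&+I(W;Y^n_{\mathcal J}|Y^n_{\mathcal J^c},W_{\mathcal A})+o(n).
\label{eq:mac}
\end{align}
The first term is at most $n((K-s)\log\rho+O(1))$.

For the second term, note that $W_{\mathcal A}$ determines
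$X^n_{\mathcal I}$, and that $H_{\mathcal J^c\mathcal I^c}$ is invertible for
almost every channel. The vector
\[
Y_{\mathcal J}-H_{\mathcal J\mathcal I^c}H_{\mathcal J^c\mathcal I^c}^{-1}
Y_{\mathcal J^c}
\]
is a function of $X_{\mathcal I}$ plus Gaussian noise whose covariance does
not depend on $\rho$. So the second term of (\ref{eq:mac}) is $nO(1)$.
Dividing by $n\log\rho$ and letting first $n$ and then $\rho$ tend to
infinity gives ${\rm DoF}\le K-s$. \eop

Exactly $K$ DoF thus require $M_tM_r\ge K$. The product in
Theorem~\ref{thm:main} is only $K^{1/2+o(1)}$, so some loss is unavoidable
there.

\section{Channel Connectivity and Cooperation}\label{sec:conn}

In a locally connected network, the cluster size that we need is governed by
the interference range rather than by the number of users.

\begin{corollary}\label{cor:ring}
Fix $0<\epsilon\le\frac12$. Consider a ring of $K\ge2r+1$ users in which
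$(k,j)\in\mathcal E$ exactly when the cyclic distance between $k$ and $j$ is
at most $r$. There are clusters with
\[
M_t=r^{o(1)},\qquad M_r=r^{1/2+o(1)}
\]
for which ${\rm DoF}\ge(1-\epsilon)K$ for almost every channel. Here
$o(1)\to0$ as $r\to\infty$, uniformly in $K$. The two sizes can be exchanged.
\end{corollary}

{\it Proof}: Let $b=\lceil2r/\epsilon\rceil$. If $K<2b$, treat the whole ring
as one block. Otherwise cut it into arcs with lengths between $b$ and $2b$,
and switch off the last $r$ users of each arc. The remaining users of an arc
form a block, and different blocks do not hear each other. At most
$\epsilon K/2$ users have been switched off.

Each block has at most $2b$ users, and contains $r+1$ consecutive users, who
are fully connected. Apply Proposition~\ref{prop} to each block with
$K_0=r+1$ and $B=\lceil16J^2/\epsilon\rceil$. Then $J=O(1/\epsilon)$, so
$V=r^{o(1)}$. Every active user achieves $1-\epsilon/2$ DoF, and
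$(1-\epsilon/2)^2\geq1-\epsilon$. \eop

For comparison, the rate $2M_t/(2M_t+2r)$ of \cite{EAV} approaches $1$ only
when $M_t$ is much larger than $r$. In Corollary~\ref{cor:ring} the clusters
extend over a distance of order $r/\epsilon$, but contain a vanishing
fraction of the antennas in that range.

The same feature explains why Theorem~\ref{thm:main} is consistent with the
bounds of \cite{WJSW,AEV,EAV}. When the clusters are short intervals, the
network can be cut in half so that almost no message has antennas on both
sides. The two halves then behave as two multiple-antenna users, which limits
the DoF to about $K/2$. The Hamming cube has no such cut at the radius we
use. By concentration of measure, for any balanced cut of $\G$, almost every
ball of radius much larger than $\sqrt m$ meets both sides. Such a ball can
nevertheless have only $K^{o(1)}$ nodes.

\section{Conclusion}

A fully connected interference network can be made asymptotically free of
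interference with clusters of size $K^{o(1)}$ on one side and
$K^{1/2+o(1)}$ on the other. The known limit of $\frac12$ DoF per user for
clusters of size $o(K)$ is therefore specific to the geometries for which it
was proved. With a vanishing amount of feedback, clustered decoding from
$K^{o(1)}$ receivers is enough.

These are asymptotic statements. The constructions give small clusters only
for very large $K$, and they need very high SNR. We have not determined the
smallest sufficient cluster size: Theorem~\ref{thm:outer} shows only that
$M_tM_r$ must grow for the DoF per user to tend to $1$. In particular, the
conjecture of \cite{EAV} for clusters of fixed size is not settled here. It
also remains open whether clusters of size $o(K)$ help when only one side
cooperates and there is no feedback.

\appendix

\begin{lemma}\label{lem:ff}
Let $q$ be a prime, $\nu=|\mathcal E|$ and $\mu=(q+1)^\nu$. For almost every
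channel, one channel use emulates
\[
n(\rho)=\Big\lfloor\frac{\log\rho}{(\mu+3)\log(Kq)}\Big\rfloor
\]
rounds, with an error probability that tends to $0$ as $\rho\to\infty$. Each
transmitter uses only its own inputs, and each receiver recovers its own
outputs. One symbol in every slot of these rounds amounts to
\[
\eta_q=\frac{q^\nu\log q}{(\mu+3)\log(Kq)}
\]
DoF, and $\eta_q\to1$ as $q\to\infty$.
\end{lemma}

{\it Proof}: Let $h=(h_{kj})_{(k,j)\in\mathcal E}$ be indeterminates, and put
$\Lambda=(Kq)^{n(\rho)}$. In round $a$, where $0\le a<n(\rho)$, the inputs of
Transmitter $j$ form a function $\mathcal M=\F_q^{\mathcal E}\to\F_q$. This
function is represented by a polynomial $f_{j,a}(h)$ of degree less than $q$
in each variable. Regard its coefficients as integers in $\{0,\ldots,q-1\}$.
Transmitter $j$ sends
\[
X_j=\Lambda^{\mu/2}\sum_a(Kq)^af_{j,a}(H).
\]
Its power is $O(\Lambda^{\mu+2})$. Since $\Lambda^{\mu+3}\le\rho$, the power
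constraint holds for large $\rho$.

Receiver $k$ observes $\Lambda^{\mu/2}P_k(H)+Z_k$, where
\[
P_k(h)=\sum_a(Kq)^a\sum_{j:(k,j)\in\mathcal E}h_{kj}f_{j,a}(h).
\]
The inner sum has degree at most $q$ in each variable, and its coefficients
lie in $\{0,\ldots,Kq-1\}$. So $P_k$ is a combination of $\mu$ fixed
monomials with integer coefficients in $[0,\Lambda)$. The inner sums can be
read off from the digits of these coefficients in base $Kq$.

We use Kleinbock's theorem \cite{Kleinbock}. Let $g_1,\ldots,g_l$, $l\ge2$,
be holomorphic on $\mathbb C^\nu$, with $1,g_1,\ldots,g_l$ linearly
independent over $\mathbb R$. Then for almost every $H$ and every
$\omega>(l-1)/2$, the inequality
\[
\Big|a_0+\sum_{i=1}^la_ig_i(H)\Big|\le\big(\max_i|a_i|\big)^{-\omega}
\]
has only finitely many nonzero integer solutions $(a_0,\ldots,a_l)$.

Apply this to the $l=\mu-1$ nonconstant monomials, with $\omega=(\mu-1)/2$.
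Almost every $H$ is also a zero of no nonzero integer polynomial. For such
$H$, the values at $H$ of two different candidates for $P_k$ differ by at
least $c(H)\Lambda^{-(\mu-1)/2}$, where $c(H)>0$. The corresponding noiseless
outputs differ by at least $c(H)\Lambda^{1/2}$, which tends to infinity.
Minimum distance decoding therefore recovers $P_k$ with probability tending
to $1$.

Receiver $k$ now extracts the inner sum for round $a$, reduces it modulo $q$,
and evaluates it at $h=A$. The result is $\sum_jA_{kj}f_{j,a}(A)$, which is
its output in the slot with matrix $A$. The formula for $\eta_q$ follows
because a round has $q^\nu$ slots. \eop

\medskip

\begin{lemma}\label{lem:shift}
Let $q>\max(m,2)$ be prime, and let $B,D\geq 1$ be integers with
$D^2\ge2m\ln(2B)$. There are operators $S_z$ on $\F_q^{\G}$, one for each
$z\in\G$, with the following properties.
\begin{enumerate}
\item $S_z$ is a linear combination of shifts $\tau_t$ with $|t|\le D$ and
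${\rm supp}\,t\subseteq{\rm supp}\,z$.
\item Let each of $E_1,\ldots,E_N$ be of the form $I-\tau_zS_z$ or
$\tau_z-S_z$ for some $z$. Then $E_1u_1,\ldots,E_Nu_N$ can be computed with
at most $2N/B$ side slots, whose matrices depend only on $E_1,\ldots,E_N$.
The inputs of node $p$ are linear functions of the values $u_a(t)$ with
$|t+p|\le D$. Each $(E_au_a)(p)$ is a linear function of the outputs of the
nodes $t$ with $|t+p|\le D$.
\end{enumerate}
\end{lemma}

{\it Proof}: Since $q$ is odd, the characters $\chi_s(p)=(-1)^{s\cdot p}$,
$s\in\G$, form a basis of $\F_q^{\G}$. Fix $z$, and let $T_z$ be the sum of
the shifts by the $|z|$ unit vectors in the support of $z$. If
$j=|{\rm supp}\,s\cap{\rm supp}\,z|$, then
\[
T_z\chi_s=(|z|-2j)\chi_s,\qquad\tau_z\chi_s=(-1)^j\chi_s .
\]
The eigenvalues $|z|-2j$, $0\le j\le|z|$, are distinct in $\F_q$.

Call $j\in\{0,\ldots,|z|\}$ {\it typical} if $\big|j-|z|/2\big|<D/2$, and call
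$\chi_s$ typical if its $j$ is. There are at most $D$ typical values. Choose
a polynomial $f$ of degree less than $D$ with $f(|z|-2j)=(-1)^j$ for all
typical $j$. Define
\[
S_z=f(T_z),\qquad Q_z=\prod_{j\ \rm typical}\big(T_z-(|z|-2j)I\big).
\]
Both are polynomials in $T_z$ of degree at most $D$. So both have property 1,
and both are symmetric matrices that commute with all shifts.

The kernel of $Q_z$ is spanned by the typical characters. For uniform $s$,
the number $j$ is binomial with parameters $|z|\le m$ and $\frac12$.
Hoeffding's inequality gives
\begin{equation}\label{eq:rank}
{\rm rank}\,Q_z\le2Ne^{-D^2/(2m)}\le N/B .
\end{equation}
The operators $I-\tau_zS_z$ and $\tau_z-S_z$ are diagonal in the character
basis, and they vanish on the typical characters. Each can therefore be
written as $Q_zRQ_z$, with $R$ diagonal in that basis.

Write $E_a=Q_aR_aQ_a$ in this way. Let $\Omega_a\subseteq\G$ index any basis
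of the rows of $Q_a$, and let $\Pi_a$ be the restriction to the coordinates in
$\Omega_a$. Then $Q_a=C_a\Pi_aQ_a$ for some matrix $C_a$. By symmetry,
$Q_a=Q_a\Pi_a^TC_a^T$ as well. Hence
\begin{equation}\label{eq:factor}
E_a=Q_a\Pi_a^T\,\big(C_a^TR_aC_a\big)\,\Pi_aQ_a .
\end{equation}
This is a procedure of the required kind. Each node $p\in\Omega_a$ sends
$(Q_au_a)(p)$. The side slot applies $C_a^TR_aC_a$, which maps the nodes of
$\Omega_a$ to the nodes of $\Omega_a$. Finally $Q_a$ is applied to the
outputs, extended by zeros. Both applications of $Q_a$ involve only nodes
within distance $D$.

It remains to show that any $B$ of these computations can share one side
slot. It suffices to choose their sets $\Omega_a$ pairwise disjoint, because
the side slot can then be block diagonal. Let $r_a(\mathcal Y)$ be the rank of
the rows of $Q_a$ indexed by $\mathcal Y\subseteq\G$. By the base packing
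theorem for matroids \cite{EF}, pairwise disjoint bases exist if and only if
\begin{equation}\label{eq:pack}
\sum_a\big(r_a(\G)-r_a(\mathcal Y)\big)\le N-|\mathcal Y|
\quad\text{for all }\mathcal Y\subseteq\G .
\end{equation}
Since $Q_a$ commutes with shifts, every translate of a basis is a basis. A
uniformly random translate meets $\mathcal Y$ in $r_a(\G)|\mathcal Y|/N$
nodes on average. So $r_a(\mathcal Y)\ge r_a(\G)|\mathcal Y|/N$. The left side
of (\ref{eq:pack}) is thus at most $(1-|\mathcal Y|/N)\sum_ar_a(\G)$. By
(\ref{eq:rank}), a sum of at most $B$ ranks is at most $N$, and
(\ref{eq:pack}) follows.

We need $\lceil N/B\rceil$ side slots in all, which is at most $2N/B$ if
$B\le N$. If $B>N$, then (\ref{eq:rank}) shows that every $Q_z$ is zero, and
no side slot is needed. \eop

\end{document}
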